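\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\numberwithin{equation}{section}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\title{Hardness Amplification for Approximate Nash Equilibrium\\with a Nearly Quadratic Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
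\maketitle

\begin{abstract}
Fix $k\ge2$, $\delta\in(0,1)$ and $\gamma\in(0,1/2)$. For every sufficiently large constant $C$, we reduce finding a $\delta$-approximate Nash equilibrium ($\delta$-ANE) of a $k$-player game to finding a profile with average regret at most $1-C^{-1/2+\gamma}$ in a symmetric $C$-player game with binary payoffs. The reduction is deterministic and takes polynomial time.

It follows that $\lambda^{-2-o(1)}$ players suffice to amplify hardness to $(\eps,\eta)$-weak ANE, where $\lambda=(1-\eta)(1-\eps)$. Deng, Li, Wang, and Zhang obtained the bound $\exp(O(\log^2(1/\lambda)))$ and asked whether a polynomial bound holds. We answer this with an exponent that is independent of $k$ and $\delta$.

Under deterministic PPAD-ETH, finding a $(1-p^{-1/2+\gamma})$-ANE therefore takes quasipolynomial time for every sufficiently large fixed number $p$ of players. Known polynomial-time algorithms achieve $1-\Theta(1/p)$. Whether a number of players linear in $1/\lambda$ suffices remains open.
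\end{abstract}

\section{Introduction}\label{sec:introduction}

All games in this paper are finite, have payoffs in $[0,1]$, and are given by their complete payoff tables. The \emph{regret} of a player at a mixed strategy profile is the most that the player can gain by deviating alone. A profile is an $\eps$-approximate Nash equilibrium ($\eps$-ANE) if every regret is at most $\eps$. A profile of a $p$-player game is an $(\eps,\eta)$-\emph{weak} ANE if at most $\lfloor\eta p\rfloor$ regrets exceed $\eps$~\cite{BPR16}. For $\eps\in(0,1)$ and $\eta\in[0,1)$, we measure the strength of this requirement by
\[
 \lambda=(1-\eta)(1-\eps).
\]
The average regret at an $(\eps,\eta)$-weak ANE is at most $\eta+(1-\eta)\eps=1-\lambda$.

At inverse-polynomial accuracy, computing an ANE is PPAD-complete~\cite{DGP09,CDT09}. At constant accuracy and with constantly many players, quasipolynomial time suffices~\cite{LMM03}. Rubinstein~\cite{Rub16} proved under PPAD-ETH that it is also necessary for two players and some small constant accuracy.

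Polynomial-time guarantees deteriorate as players are added. The classical guarantee for $p$ players is $1-1/p$~\cite{BGR08,HRS08}, and Tang, Ding, and Fang~\cite{TDF26} recently improved it to $1-1.58/p$ for large $p$.

Deng, Li, Wang, and Zhang~\cite{DLWZ26} showed that some deterioration is unavoidable under PPAD-ETH. They reduce $\delta$-ANE in $k$-player games to $(\eps,\eta)$-weak ANE in games with
\[
 C\le\exp\bigl(O_{k,\delta}([1+\log(1/\lambda)]^2)\bigr)
\]
players. For $p$ players, this gives hardness at accuracy $1-\exp(-\Omega(\sqrt{\log p}))$. They also observe that hardness requires $C>1/(2\lambda)$, and they leave the following question open~\cite[Section~4.4]{DLWZ26}.
\begin{quote}
\emph{Can the number of players be made polynomial in $1/\lambda$, or even linear?}
\end{quote}
We prove that it can be made polynomial, with any exponent greater than two.

\subsection{Main result and consequences}\label{subsec:results}

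Payoffs and probabilities are rationals written in binary. We let $M$ denote the encoding length of the input game $G$, and $L_\sigma$ that of a profile $\sigma$.

\begin{theorem}[Construction and recovery]\label{thm:main}
Fix an integer $k\ge2$ and parameters $\delta\in(0,1)$ and $\gamma\in(0,1/2)$. There is $C_0=C_0(k,\delta,\gamma)$ such that, for every fixed integer $C\ge C_0$, deterministic algorithms perform the following tasks.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item Transform a $k$-player game $G$ into the payoff table of a symmetric $C$-player game $H$ with binary payoffs, in time polynomial in $M$.
\item Transform any profile $\sigma$ of $H$ with average regret at most $1-C^{-1/2+\gamma}$ into a $\delta$-ANE of $G$, in time polynomial in $M+L_\sigma$.
\end{enumerate}
The degrees of the polynomials depend only on $k,\delta,\gamma,C$.
\end{theorem}

\begin{corollary}[Number of players]\label{cor:players}
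Fix $k\ge2$, $\delta\in(0,1)$ and $\gamma>0$. For all fixed $\eps\in(0,1)$ and $\eta\in[0,1)$, finding a $\delta$-ANE in $k$-player games reduces in deterministic polynomial time to finding an $(\eps,\eta)$-weak ANE in symmetric binary-payoff games with
\[
 C=O_{k,\delta,\gamma}\bigl(\lambda^{-2-\gamma}\bigr)
\]
players.
\end{corollary}

Deterministic PPAD-ETH asserts that \textsc{End-of-Line} instances of description length $n$ require deterministic time $2^{\widetilde\Omega(n)}$~\cite{BPR16,Rub16}.

\begin{corollary}[Quasipolynomial hardness under PPAD-ETH]\label{cor:eth}
Assume deterministic PPAD-ETH, and fix $\gamma\in(0,1/2)$ and $\xi\in(0,1)$. For every sufficiently large fixed $p$, no deterministic algorithm finds a $(1-p^{-1/2+\gamma})$-ANE of a symmetric $p$-player binary-payoff game in time
\[
 N^{O((\log N)^{1-\xi})},
\]
where $N$ is the encoding length of the game. The same holds for $(\eps,\eta)$-weak ANE whenever $(1-\eta)(1-\eps)\ge p^{-1/2+\gamma}$.
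\end{corollary}

Under this hypothesis, the best polynomial-time guarantee for $p$ players thus falls short of one by an amount between $1.58/p$ and $p^{-1/2+o(1)}$. We do not close this gap. Section~\ref{subsec:gap} describes where our argument stops.

\subsection{Proof overview}\label{subsec:idea}

We keep the architecture of~\cite{DLWZ26}. A \emph{payoff calculation} repeatedly reweights the actions chosen by the $C$ players and pays only the few players whose relative weight becomes large. A \emph{recovery calculation} applies the same reweighting to the average of their mixed strategies. Either it encounters a $\delta$-ANE of $G$, or it identifies an action $z^*$ whose weight stays large while the total mass shrinks. As long as the two calculations agree, a player who deviates to $z^*$ is paid.

The calculations initially differ by a sampling error of about $C^{-1/2}$, and each round magnifies the difference. The number of players is determined by how this magnification compares with the loss of mass. A basic round computes a \emph{survival function} $S$ with mean at most $q$, and it magnifies errors by $\Lambda=q^{-O_{k,\delta}(1)}$. Such rounds would give a polynomial bound whose exponent depends on $k$ and $\delta$. We design a round that retains a fraction $q'$ of the mass and magnifies relative errors by only about $1/q'$. These rounds can continue until the mass is about $C^{-1/2}$.

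The new ingredient is that each player also submits a \emph{forecast} of $S$. The deviator can forecast $S$ to a very fine precision $\rho$. There are then two cases.

If accurate forecasts are rare, we reward accuracy. This retains roughly a fraction $\rho$ of the mass and magnifies errors by roughly $1/\rho$, since $\Lambda$ is negligible on this scale.

Otherwise the forecasts form a dense cluster near $S$. Dense clusters cannot occur at every distance from $S$, so some sphere around $S$ avoids all of them. We average the clustered forecasts inside that sphere. A small error in $S$ moves the sphere, but it moves no cluster across it. The average therefore approximates $S$ without inheriting its sensitivity, and we reweight by the average. If the average happens to be wrong at $z^*$, we instead reward the few actions at which it is wrong.

The deviator cannot predict which radius the payoff calculation will choose. An action therefore has a separate entry for every history of radii and cases. There are only constantly many histories, so $H$ has polynomial size.

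\subsection{Related work}\label{subsec:related}

\paragraph{Approximation algorithms and hardness.}
The closest work is~\cite{DLWZ26}. We take from it the score of an action tuple, the pairing of a payoff calculation with a recovery calculation, and the idea of estimating scores only at sampled actions. Comparing a small total payoff with a large deviation payoff goes back to the support lower bounds of~\cite{FNS07,BGR08,HRS08}. Golowich~\cite{Gol26} treats the opposite regime, with two players and vanishing error.

\paragraph{Related techniques.}
Our survival function uses multiplicative weights~\cite{AHK12}, and forecasts are sampled as in~\cite{Alt94,LMM03}. Placing a threshold where sampling noise does not affect the outcome is the idea behind replicable rounding~\cite{ILPS22}. Here the object to be rounded is a function with no fixed coordinates, so the players' forecasts take the place of a grid. The averaging argument that finds the radius is in the spirit of Cartan's lemma in potential theory~\cite{Car28}. Strategies indexed by public histories are also used to prove hardness of sparse correlated and coarse correlated equilibria~\cite{FGK23,CDFGP26}.

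\paragraph{Organization.}
Section~\ref{sec:reduction} gives the reduction and derives Theorem~\ref{thm:main} from a deviation estimate, which Section~\ref{sec:deviation} proves. Section~\ref{sec:consequences} proves the corollaries. The appendices verify the choice of parameters and the running times.

\section{Construction and recovery by filtering with forecasts}\label{sec:reduction}

Fix $k,\delta,\gamma$ and put $\zeta=\gamma/2$. By decreasing $\delta$, we may assume that it is rational. For a distribution $\mu$ and a function $f$, we write $\mu(f)$ for the expectation of $f$ under $\mu$. Implicit constants in this section and the next depend only on $k,\delta,\gamma$.

\subsection{Scores and the recovery criterion}\label{subsec:scores}

Let $G$ have action sets $A_1,\ldots,A_k$ and payoffs $u_1,\ldots,u_k$. Call the elements of $A=\prod_rA_r$ \emph{tuples}. For a distribution $Q$ on $A$, let $x=x(Q)$ be the mixed profile consisting of its marginals. As in~\cite{DLWZ26}, the score of a tuple $a$ is
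\[
 V_Q(a)=\frac1k\sum_{r=1}^k u_r(a_r,x_{-r})\in[0,1].
\]
For tuples $a,b^1,\ldots,b^{k-1}$, let $\kappa(a;b^1,\ldots,b^{k-1})\in[0,1]$ be the average over $r$ of player $r$'s payoff when it plays $a_r$ and its $v$-th opponent plays the action assigned to that opponent by $b^v$. Then
\begin{equation}\label{eq:kernel}
 V_Q(a)=\E\,\kappa(a;B^1,\ldots,B^{k-1})
 \qquad\text{for independent }B^1,\ldots,B^{k-1}\sim Q.
\end{equation}

\begin{lemma}[Score criterion]\label{lem:criterion}
If $x(Q)$ is not a $\delta$-ANE of $G$, then $\max_aV_Q(a)>Q(V_Q)+\delta/k$.
\end{lemma}

\begin{proof}
The term $u_r(a_r,x_{-r})$ depends only on $a_r$, and its mean under $Q$ is $u_r(x)$. Hence $\max_aV_Q(a)-Q(V_Q)$ is the average of the $k$ regrets at $x$. These are nonnegative, and one exceeds $\delta$.
\end{proof}

\subsection{Parameters}\label{subsec:parameters}

Let $q$ be the reciprocal of a large integer, and let $c>b\ge2$ be integers. Let $t$ be the least integer with $(1+\delta/(2k))^t\ge1/q$, and set
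\begin{equation}\label{eq:parameters}
\begin{gathered}
 \Lambda=6(2k)^t,\qquad \tau=q^b,\qquad \rho=q^c,\qquad n=\frac\tau\rho,\qquad
 J=\frac6\tau\sum_{v=1}^n\frac1v,\\
 \beta=\frac{3\Lambda}\rho,\qquad
 g=\Bigl\lceil\log_2\frac\beta{\tau\rho}\Bigr\rceil,\qquad
 L=\Bigl(\frac{2^t(t+1)}\rho\Bigr)^2.
\end{gathered}
\end{equation}
The scales satisfy $\rho<\tau<q$. A forecast with error $\tau$ is accurate enough to replace the survival function, while the deviator attains error $\rho$.

A round offers three types of update. When type $\ell$ is used, it will retain at most a fraction $q_\ell$ of the mass and magnify errors by at most $\Gamma_\ell$, where
\begin{equation}\label{eq:types}
\begin{aligned}
 q_1&=(4J+1)\rho,&\qquad q_2&=2q,&\qquad q_3&=2\tau,\\
 \Gamma_1&=1+\beta,&\Gamma_2&=1+20g,&\Gamma_3&=1+\frac{2\Lambda+80g}\tau.
\end{aligned}
\end{equation}

\begin{lemma}[Choice of parameters]\label{lem:parameters}
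The numbers $b,c,q$ can be chosen, depending only on $k,\delta,\gamma$, so that
\[
 12\le(2q)^{-\zeta},\qquad q_\ell\le2q,\qquad \Gamma_\ell\le q_\ell^{-1-\zeta}
 \qquad(\ell=1,2,3).
\]
\end{lemma}

We prove this in Appendix~\ref{app:parameters} and fix such a choice. In particular, $q\le1/24$, $3\tau\le2q$, $\Lambda\ge24$, and $20g\le q^{-2}\le1/\rho$.

\subsection{One filtering round}\label{subsec:filter}

A \emph{forecast} consists of a number $\omega\in\{1,1+\frac1L,1+\frac2L,\ldots,2^t\}$ and $t$ lists, each containing $L$ elements of $A^{k-1}$. Let $V'_s(a)$ be the average of $\kappa(a;\cdot)$ over the $s$-th list. The forecast represents the function
\[
 \varphi(a_1,\ldots,a_t)=\min\Bigl\{1,\ \frac q\omega\prod_{s=1}^t\bigl(1+V'_s(a_s)\bigr)\Bigr\}
\]
on sequences of $t$ tuples. An \emph{entry} $e$ consists of a sequence $(a_1(e),\ldots,a_t(e))\in A^t$ and a forecast, whose function we denote by $\varphi_e$. We write $\varphi_e(e')$ for its value at the sequence of $e'$. Let $\cE$ be the set of entries, and let
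\[
 \cR=\{\tau,\ \tau+\rho,\ \ldots,\ 2\tau-\rho\}
\]
be the set of \emph{radii}. It has $n$ elements.

The input of a round is a distribution $\mu$ on $\cE$. The following functions are defined on all of $\cE$, including entries outside the support of $\mu$.
\begin{enumerate}[leftmargin=*]
\item \emph{Survival function.} Put $w_0=1$. For $s=1,\ldots,t$, let $Q_s$ be the law of $a_s(e)$ when $e$ has probability proportional to $\mu(e)w_{s-1}(e)$, and put
\[
 w_s(e)=w_{s-1}(e)\bigl(1+V_{Q_s}(a_s(e))\bigr).
\]
Define $S(e)=\min\{1,\ q\,w_t(e)/\mu(w_t)\}$.
\item \emph{Errors and densities of forecasts.} Define
\[
 D(e)=\mu(|\varphi_e-S|),\qquad
 d(e,e')=\mu(|\varphi_e-\varphi_{e'}|),\qquad
 \Phi(e)=\sum_{e'}\frac{\mu(e')}{\rho+d(e,e')}.
\]
\item \emph{Averaged forecasts.} For $R\in\cR$, let $\chi_R$ equal one on $(-\infty,R]$, equal zero on $[R+\rho,\infty)$, and be linear in between. Define
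\[
 \alpha_R(e)=\Bigl(\frac{\Phi(e)}J\Bigr)^g\chi_R(D(e))+\beta,\qquad
 F_R=\frac1{\mu(\alpha_R)}\sum_e\mu(e)\alpha_R(e)\varphi_e.
\]
\item \emph{Multipliers.} For $R\in\cR$, define
\[
 f_{1,R}=\frac\rho{\rho+D},\qquad
 f_{2,R}=\frac{q+F_R}2,\qquad
 f_{3,R}=\frac{\tau+|S-F_R|}2.
\]
\item \emph{Selected radius.} Let $R(\mu)$ be the smallest $R\in\cR$ that minimizes $\mu\bigl(1/(\rho+|D-R|)\bigr)$.
\end{enumerate}
The functions $S,\varphi_e,F_R,D$ take values in $[0,1]$, and every multiplier takes values in $[\rho/2,1]$. We also have $\mu(S)\le q$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
 |D(e)-D(e')|\le d(e,e')\le D(e)+D(e').
\end{equation}

The next three lemmas hold for every $\mu$. The first supplies the deviator's entry.

\begin{lemma}[A surviving entry with an accurate forecast]\label{lem:entry}
If none of $x(Q_1),\ldots,x(Q_t)$ is a $\delta$-ANE of $G$, then some entry $e^*$ satisfies $S(e^*)=1$ and $D(e^*)\le\rho$.
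\end{lemma}

\begin{proof}
Choose $a_s(e^*)$ to maximize $V_{Q_s}$. Since $\mu(w_s)=(1+Q_s(V_{Q_s}))\mu(w_{s-1})$, Lemma~\ref{lem:criterion} gives
\[
 \frac{w_t(e^*)}{\mu(w_t)}
 =\prod_{s=1}^t\frac{1+\max_aV_{Q_s}(a)}{1+Q_s(V_{Q_s})}
 \ge\Bigl(1+\frac\delta{2k}\Bigr)^t\ge\frac1q.
\]
Thus $S(e^*)=1$, whichever forecast we use.

Choose $\omega$ within $1/L$ of $\mu(w_t)\in[1,2^t]$. Draw the elements of the $s$-th list independently from $Q_s^{\otimes(k-1)}$. By~\eqref{eq:kernel} and the variance bound for an average of $L$ independent terms, $\E|V'_s(a)-V_{Q_s}(a)|\le1/\sqrt L$ for each fixed $a$. Changing one factor at a time shows that the resulting function $\varphi$ satisfies
\[
 |\varphi(e)-S(e)|\le2^t\Bigl(\frac1L+\sum_{s=1}^t\bigl|V'_s(a_s(e))-V_{Q_s}(a_s(e))\bigr|\Bigr).
\]
Hence $\E\,\mu(|\varphi-S|)\le2^t(t+1)/\sqrt L=\rho$, and some choice of lists attains this bound.
\end{proof}

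\begin{lemma}[No dense forecast lies near the selected radius]\label{lem:gap}
If $|D(e)-R(\mu)|\le2\rho$, then $\Phi(e)\le J$.
\end{lemma}

\begin{proof}
On either side of a real number $y$, the $v$-th nearest radius is at distance at least $(v-1)\rho$. Therefore
\[
 \frac1n\sum_{R\in\cR}\frac1{\rho+|y-R|}\le\frac2{n\rho}\sum_{v=1}^n\frac1v=\frac J3.
\]
Take $y=D(e')$ and average over $e'\sim\mu$. This shows that the minimizing radius $R=R(\mu)$ satisfies $\mu\bigl(1/(\rho+|D-R|)\bigr)\le J/3$. By~\eqref{eq:triangle} and the assumption on $e$, every $e'$ satisfies
\[
 \rho+|D(e')-R|\le3\rho+d(e,e')\le3\bigl(\rho+d(e,e')\bigr).
\]
Taking reciprocals and averaging gives $\Phi(e)\le J$.
\end{proof}

\begin{lemma}[Progress in one round]\label{lem:progress}
Suppose $S(e^*)=1$ and $D(e^*)\le\rho$. For every $R\in\cR$ there is $\ell\in\{1,2,3\}$ such that
\[
 f_{\ell,R}(e^*)\ge\frac14\qquad\text{and}\qquad\mu(f_{\ell,R})\le q_\ell.
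\]
\end{lemma}

\begin{proof}
If $\mu(1/(\rho+D))\le4J+1$, then $\mu(f_{1,R})\le q_1$. Since $f_{1,R}(e^*)\ge1/2$, we may take $\ell=1$.

Assume instead that $\mu(1/(\rho+D))>4J+1$. Let $y_0$ be the least number with $\mu\{D\le y_0\}\ge\rho$. Entries with $D<y_0$ have mass less than $\rho$, so they contribute at most one to this expectation. Thus
\begin{equation}\label{eq:dense}
 \mu\Bigl(\frac{\ind\{D\ge y_0\}}{\rho+D}\Bigr)>4J.
\end{equation}
In particular, $y_0<1/(4J)<\tau\le R$.

Consider an entry $e$ with $D(e)\le y_0$. By~\eqref{eq:triangle}, $d(e,e')\le2D(e')$ whenever $D(e')\ge y_0$, so~\eqref{eq:dense} gives $\Phi(e)\ge2J$. Also $\chi_R(D(e))=1$. Such entries have mass at least $\rho$, and hence
\[
 \mu(\alpha_R)\ge\rho\,2^g\ge\beta/\tau.
\]
The first summand of $\alpha_R$ vanishes unless $D<R+\rho\le2\tau$. Using the triangle inequality and $D\le1$, we obtain
\[
 \mu(|F_R-S|)\le\frac{\mu(\alpha_RD)}{\mu(\alpha_R)}\le2\tau+\frac\beta{\mu(\alpha_R)}\le3\tau.
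\]
It follows that $\mu(f_{2,R})\le(2q+3\tau)/2\le q_2$ and $\mu(f_{3,R})\le2\tau=q_3$. Finally, $S(e^*)=1$ implies that $F_R(e^*)\ge1/2$ or $|S(e^*)-F_R(e^*)|\ge1/2$. Take $\ell=2$ in the former case and $\ell=3$ in the latter.
\end{proof}

\subsection{The constructed game and its payoff calculation}\label{subsec:game}

Let $C$ be large, and let $T$ be the largest integer with $(2q)^{-(2+3\zeta)T}\le C$. Put
\[
 m_*=(2q)^T,\qquad \theta=2\cdot4^Tm_*.
\]
Then
\begin{equation}\label{eq:mstar}
 C^{-1/(2+3\zeta)}\le m_*<\frac1{2q}\,C^{-1/(2+3\zeta)}.
\end{equation}

A \emph{node} is a sequence $h$ of at most $T$ labels $(\ell,R)\in\{1,2,3\}\times\cR$. Its length is $|h|$, and it is \emph{internal} if $|h|<T$. The \emph{root} is the empty sequence. A pure action $z$ of $H$ assigns an entry $z_h\in\cE$ to every internal node $h$. All players have the same action set, denoted by $Z$.

A distribution $P$ on $Z$ determines weights $W_h:Z\to(0,1]$ and masses $m_h=P(W_h)$ as follows. At the root, the weight is identically one. At an internal node $h$, let $\mu_h$ be the law of $z_h$ when $z$ has probability $P(z)W_h(z)/m_h$. Run a round on $\mu_h$ and use its multipliers to set
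\begin{equation}\label{eq:update}
 W_{h(\ell,R)}(z)=W_h(z)\,f_{\ell,R}(z_h),
\end{equation}
where $h(\ell,R)$ is $h$ followed by the label $(\ell,R)$. Note that $m_{h(\ell,R)}=m_h\,\mu_h(f_{\ell,R})$.

The \emph{payoff calculation} at a pure profile $y=(y_1,\ldots,y_C)$ applies this construction to the empirical distribution $\wh P$ of $y_1,\ldots,y_C$. All of its quantities carry hats. The root is \emph{visited}. If an internal node $h$ is visited, then so are its three children $h(\ell,R(\wh\mu_h))$, for $\ell=1,2,3$. Player $j$ receives
\begin{equation}\label{eq:payoff}
 U_j(y)=\ind\bigl\{\wh W_h(y_j)\ge\wh m_h/\theta\text{ for some visited node }h\bigr\}.
\end{equation}
This payoff is binary and depends only on $y_j$ and $\wh P$, so $H$ is symmetric.

\begin{proposition}[Upper bound on total payoff]\label{prop:total}
If $C$ is sufficiently large, then every pure profile $y$ satisfies $\sum_jU_j(y)\le\frac12C^{1/2+\gamma}$.
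\end{proposition}

\begin{proof}
At each node, $\wh m_h$ is the average of the $C$ weights $\wh W_h(y_j)$. At most $\theta C$ of them can therefore reach $\wh m_h/\theta$. Fewer than $3^{T+1}/2$ nodes are visited. By Lemma~\ref{lem:parameters} and~\eqref{eq:mstar},
\[
 \sum_jU_j(y)\le3\cdot12^Tm_*C\le3m_*^{1-\zeta}C
 \le\frac3{2q}\,C^{(1+4\zeta)/(2+3\zeta)}.
\]
The last exponent is at most $1/2+5\zeta/4=1/2+5\gamma/8$.
\end{proof}

\subsection{The recovery calculation}\label{subsec:recovery}

Given a mixed profile $\sigma$ of $H$, the \emph{recovery calculation} applies the same construction to
\[
 P=\frac1C\sum_{j=1}^C\sigma_j.
\]
From now on, quantities without hats refer to this calculation. At \emph{every} internal node, it checks whether one of the profiles $x(Q_1),\ldots,x(Q_t)$ from the round at that node is a $\delta$-ANE of $G$. It returns the first such profile, and it fails if there is none.

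Suppose that it fails. For each internal node $h$, let $z^*_h$ be an entry given by Lemma~\ref{lem:entry} for $\mu_h$. These entries form an action $z^*\in Z$, determined by $\sigma$.

\begin{lemma}[Lower bound on deviation payoff]\label{lem:deviation}
Let $C$ be sufficiently large in terms of $k,\delta,\gamma$. If recovery fails on $\sigma$, then
\[
 U_i(z^*,\sigma_{-i})\ge1-\frac1C\qquad\text{for every player }i.
\]
\end{lemma}

The proof occupies Section~\ref{sec:deviation}.

\subsection{Completion of the reduction}\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C_0\ge5$ large enough for Proposition~\ref{prop:total} and Lemma~\ref{lem:deviation}. If recovery fails on $\sigma$, then its average regret is at least
\[
 \frac1C\sum_i\bigl(U_i(z^*,\sigma_{-i})-U_i(\sigma)\bigr)
 \ge1-\frac1C-\frac12C^{-1/2+\gamma}
 >1-C^{-1/2+\gamma}.
\]
Recovery therefore succeeds on every profile allowed in~(ii), and its output is a $\delta$-ANE by construction. Appendix~\ref{app:arithmetic} establishes the running times.
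\end{proof}

\section{Comparison of the payoff and recovery calculations}\label{sec:deviation}

We first identify one event of high probability on which all the required sample averages are accurate. The rest of the argument is deterministic. It bounds the magnification of errors in one round and then follows a path of visited nodes to a node at which the deviator is paid.

For positive numbers, write $y\approx_uy'$ if $|\ln y-\ln y'|\le u$. Errors add under multiplication and division. They do not increase under averaging with common weights, adding a nonnegative constant, or taking the minimum with a positive constant. We also use the implications
\begin{equation}\label{eq:convert}
\begin{aligned}
 y\approx_uy'\ \text{ and }\ u\le1&\quad\Longrightarrow\quad|y-y'|\le2uy',\\
 |y-y'|\le uy_0\ \text{ and }\ y,y'\ge y_0>0&\quad\Longrightarrow\quad y\approx_uy'.
\end{aligned}
\end{equation}

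\subsection{The deviation experiment and sampling bounds}\label{subsec:sampling}

Fix a profile $\sigma$ on which recovery fails, and fix a player $i$. Put $Y_i=z^*$, and draw $Y_j\sim\sigma_j$ independently for $j\ne i$. Hatted quantities now refer to the payoff calculation at $Y$. The \emph{realized entries} at an internal node $h$ are $Y_{1,h},\ldots,Y_{C,h}$.

At each internal node we use the recovery calculation to define a list of \emph{tests}. A test is a function of an entry $e$ with up to $k$ further entries $e_1,\ldots,e_k$ as parameters. For $1\le s\le t$ and $1\le v\le k-1$, let
\[
 \psi_{s,v}(e)=1+\E\,\kappa\bigl(a_s(e_k);\,a_s(e_1),\ldots,a_s(e_{v-1}),\,a_s(e),\,B^{v+1},\ldots,B^{k-1}\bigr),
\]
where the $B$'s are independent with law $Q_s$. The tests are
\begin{gather*}
 1,\qquad w_s(e),\qquad w_{s-1}(e)\psi_{s,v}(e),\qquad 1+|\varphi_{e_1}(e)-S(e)|,\\
 \rho+|\varphi_{e_1}(e)-\varphi_{e_2}(e)|,\qquad \frac1{\rho+d(e_1,e)},\qquad
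 \alpha_R(e),\qquad \alpha_R(e)\bigl(q+\varphi_e(e_1)\bigr),
\end{gather*}
for all such $s,v$ and all $R\in\cR$. At a node of length $T$, the only test is the constant $1$. There is $K=K(k,\delta,\gamma)$ such that each node has at most $K$ tests and each test takes values in $[1/K,K]$. Indeed, $1\le w_s\le2^t$ and $\beta\le\alpha_R\le(\rho J)^{-g}+\beta$. Define
\begin{equation}\label{eq:nu}
 \nu=\frac{(\rho m_*/2)^{1+\zeta}}{4K\beta},\qquad
 u_h=\frac{4K\nu}{m_h^{1+\zeta}}.
\end{equation}

Let $\cG$ be the event that, for every node $h$, every test $f$ at $h$, and every choice of realized entries as its parameters,
\begin{equation}\label{eq:good}
 \Bigl|\frac1C\sum_{j=1}^CW_h(Y_j)f(Y_{j,h})-\sum_{z\in Z}P(z)W_h(z)f(z_h)\Bigr|\le\nu.
\end{equation}
Both sums use the weights of the recovery calculation.

\begin{lemma}[Sampling bound]\label{lem:sampling}
If $C$ is sufficiently large in terms of $k,\delta,\gamma$, then $\cG$ has probability at least $1-1/C$.
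\end{lemma}

\begin{proof}
Fix a node, a test, and the indices of the players supplying its parameters. Condition on the actions of these players and of player $i$. Then $\Psi(z)=W_h(z)f(z_h)$ is a fixed function with values in $[0,K]$, and the difference in~\eqref{eq:good} equals
\[
 \frac1C\sum_{j=1}^C\bigl(\Psi(Y_j)-\sigma_j(\Psi)\bigr).
\]
The conditioned players contribute at most $K(k+1)/C$ in absolute value. By~\eqref{eq:mstar},
\[
 C\nu^2=\Omega\bigl(C^{\zeta/(2+3\zeta)}\bigr),
\]
so this contribution is at most $\nu/2$ for large $C$. The other terms are independent and centered. By Hoeffding's inequality~\cite{Hoe63}, \eqref{eq:good} fails with probability at most $2\exp(-C\nu^2/(2K^2))$.

Since $T=O(\log C)$, there are at most $(3n)^{T+1}=C^{O(1)}$ nodes. Each has at most $KC^k$ choices of a test and player indices. A union bound gives failure probability $C^{O(1)}\exp(-\Omega(C^{\zeta/(2+3\zeta)}))$, which is at most $1/C$ for large $C$.
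\end{proof}

Call a node $h$ \emph{accurate} if
\[
 m_h\ge\rho m_*/2\qquad\text{and}\qquad\wh W_h(Y_j)\approx_{u_h}W_h(Y_j)\quad\text{for every }j.
\]
By~\eqref{eq:nu}, an accurate node satisfies $u_h\le1/\beta$.

\begin{lemma}[Averages at an accurate node]\label{lem:averages}
Suppose $\cG$ holds and $h$ is accurate, and put $u=u_h$. Then $\wh m_h\approx_{3u/2}m_h$. Suppose also that $h$ is internal, that $f$ is a test whose parameters are realized entries, and that a function $\wh f$ satisfies $\wh f\approx_{u'}f$ at every realized entry. Then
\[
 \wh\mu_h(\wh f)\approx_{3u+u'}\mu_h(f).
\]
\end{lemma}

\begin{proof}
The second sum in~\eqref{eq:good} is at least $m_h/K$. Since $m_h\le1$, we have $K\nu/m_h\le u/4$, so the two sums are related by $\approx_{u/2}$. Replacing $W_h$ and $f$ by $\wh W_h$ and $\wh f$ in the first sum adds an error of at most $u+u'$. Thus
\[
 \wh m_h\,\wh\mu_h(\wh f)\approx_{3u/2+u'}m_h\,\mu_h(f).
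\]
The same argument with the constant test gives $\wh m_h\approx_{3u/2}m_h$. Divide the two estimates.
\end{proof}

\subsection{Comparing the weight updates}\label{subsec:comparison}

In the next lemma, the radius is the one selected by the payoff calculation. Both multipliers being compared use this radius.

\begin{lemma}[Errors in one round]\label{lem:comparison}
Suppose $\cG$ holds and $h$ is an accurate internal node. Put $u=u_h$ and $R=R(\wh\mu_h)$. At every realized entry,
\[
 \wh f_{\ell,R}\approx_{(\Gamma_\ell-1)u}f_{\ell,R}\qquad(\ell=1,2,3).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_h$ and $\wh\mu=\wh\mu_h$. Every comparison of functions below is at realized entries. The bound $u\le1/\beta$ gives $3\Lambda u\le\rho$ and $20gu\le1$.

\paragraph{The survival function.}
Define $\eps_s$ by $3u+\eps_s=3(2k-1)^su$. We show by induction that $\wh w_s\approx_{\eps_s}w_s$. This is immediate for $s=0$.

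Assume it for $s-1$, and fix a realized entry $e_k$. For $0\le v\le k-1$, let
\[
 I_v=1+\E\,\kappa(a_s(e_k);B^1,\ldots,B^{k-1}),
\]
where the $B$'s are independent, the first $v$ have law $\wh Q_s$, and the others have law $Q_s$. Let $v\ge1$. In both $I_v$ and $I_{v-1}$, the tuples $B^1,\ldots,B^{v-1}$ have law $\wh Q_s$, so they are the $s$-th tuples of realized entries $e_1,\ldots,e_{v-1}$. Conditioned on these entries, $I_v$ and $I_{v-1}$ become
\[
 \frac{\wh\mu(\wh w_{s-1}\psi_{s,v})}{\wh\mu(\wh w_{s-1})}
 \qquad\text{and}\qquad
 \frac{\mu(w_{s-1}\psi_{s,v})}{\mu(w_{s-1})},
\]
respectively. Apply Lemma~\ref{lem:averages} to the numerator and the denominator, and then average over the conditioning. This gives $I_v\approx_{2(3u+\eps_{s-1})}I_{v-1}$.

By~\eqref{eq:kernel}, $I_{k-1}$ and $I_0$ are the factors applied to $e_k$ in step $s$ of the two calculations. The error in $\wh w_s$ is therefore at most $\eps_{s-1}+2(k-1)(3u+\eps_{s-1})=\eps_s$. This completes the induction.

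Lemma~\ref{lem:averages} now gives $\wh\mu(\wh w_t)\approx_{3u+\eps_t}\mu(w_t)$. Since $3u+2\eps_t\le\Lambda u$, we have $\wh S\approx_{\Lambda u}S$, and so
\begin{equation}\label{eq:S-error}
 |\wh S-S|\le2\Lambda u.
\end{equation}

\paragraph{The first multiplier.}
For a realized entry $e_1$, Lemma~\ref{lem:averages} gives
\[
 1+\wh\mu(|\varphi_{e_1}-S|)\approx_{3u}1+D(e_1).
\]
By~\eqref{eq:convert}, the two sides differ by at most $12u\le\Lambda u$. Replacing $S$ by $\wh S$ and using~\eqref{eq:S-error}, we obtain
\begin{equation}\label{eq:D-error}
 |\wh D-D|\le3\Lambda u=\beta u\rho\le\rho.
\end{equation}
Hence $\rho+\wh D\approx_{\beta u}\rho+D$, which proves the claim for $\ell=1$.

\paragraph{The densities.}
The function $\varphi_e$ is determined by the entry $e$ and is the same in both calculations. Lemma~\ref{lem:averages} therefore gives
\[
 \rho+\wh d(e_1,e_2)\approx_{3u}\rho+d(e_1,e_2)
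\]
for realized $e_1,e_2$. A second application, with the test $1/(\rho+d(e_1,\cdot))$, gives
\begin{equation}\label{eq:Phi-error}
 \wh\Phi\approx_{6u}\Phi.
\end{equation}
This bound does not involve $\Lambda$ or $1/\rho$.

\paragraph{The averaged forecast.}
We claim that every realized entry $e$ satisfies
\begin{equation}\label{eq:shell}
 \Bigl(\frac{\wh\Phi(e)}J\Bigr)^g\,\bigl|\chi_R(\wh D(e))-\chi_R(D(e))\bigr|\le\beta u.
\end{equation}
If $|\wh D(e)-R|>2\rho$, then~\eqref{eq:D-error} shows that the two values of $\chi_R$ are both zero or both one. Otherwise, Lemma~\ref{lem:gap} applied to $\wh\mu$ gives $\wh\Phi(e)\le J$. In that case~\eqref{eq:shell} follows from~\eqref{eq:D-error}, because $\chi_R$ is $(1/\rho)$-Lipschitz.

By~\eqref{eq:shell}, \eqref{eq:convert} and~\eqref{eq:Phi-error},
\[
 \wh\alpha_R\ \approx_u\ (\wh\Phi/J)^g\,\chi_R(D)+\beta\ \approx_{6gu}\ \alpha_R.
\]
Thus $\wh\alpha_R\approx_{7gu}\alpha_R$. For a realized entry $e_1$, write
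\[
 q+F_R(e_1)=\frac{\sum_e\mu(e)\,\alpha_R(e)\bigl(q+\varphi_e(e_1)\bigr)}{\mu(\alpha_R)},
\]
and similarly with hats. By Lemma~\ref{lem:averages}, the numerator and the denominator each have error at most $3u+7gu\le10gu$. Hence
\[
 q+\wh F_R\approx_{20gu}q+F_R,
\]
which proves the claim for $\ell=2$.

\paragraph{The third multiplier.}
The last estimate and~\eqref{eq:convert} give $|\wh F_R-F_R|\le80gu$. Together with~\eqref{eq:S-error}, this shows that $\tau+|\wh S-\wh F_R|$ and $\tau+|S-F_R|$ differ by at most $(2\Lambda+80g)u$. Both are at least $\tau$, so~\eqref{eq:convert} proves the claim for $\ell=3$.
\end{proof}

\subsection{From errors to deviation payoff}\label{subsec:payoff-bound}

\begin{proof}[Proof of Lemma~\ref{lem:deviation}]
By Lemma~\ref{lem:sampling}, it suffices to show that player $i$ is paid whenever $\cG$ holds. We construct a path of visited nodes $h$, each of which is accurate and satisfies
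\begin{equation}\label{eq:invariant}
 m_h\le(2q)^{|h|},\qquad W_h(z^*)\ge4^{-|h|}.
\end{equation}
The root has these properties.

\paragraph{Extending the path.}
Suppose the current node $h$ has $m_h>m_*$. Then $|h|<T$ by~\eqref{eq:invariant}. Put $R=R(\wh\mu_h)$. Apply Lemma~\ref{lem:progress} to $\mu_h$, the entry $z^*_h$ and this radius, and let $\ell$ be the resulting type. The child $h'=h(\ell,R)$ is visited, and
\[
 \frac\rho2\,m_*\le m_{h'}\le q_\ell m_h,\qquad W_{h'}(z^*)\ge\frac14W_h(z^*).
\]
Since $q_\ell\le2q$, the child satisfies~\eqref{eq:invariant}. By~\eqref{eq:update} and Lemma~\ref{lem:comparison}, we have $\wh W_{h'}(Y_j)\approx_{\Gamma_\ell u_h}W_{h'}(Y_j)$ for every $j$. Lemma~\ref{lem:parameters} and~\eqref{eq:nu} give
\[
 \Gamma_\ell u_h\le q_\ell^{-1-\zeta}u_h\le\Bigl(\frac{m_h}{m_{h'}}\Bigr)^{1+\zeta}u_h=u_{h'}.
\]
Thus $h'$ is accurate.

\paragraph{The last node.}
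After at most $T$ steps, the path reaches an accurate visited node $h$ with $m_h\le m_*$. Recall that $Y_i=z^*$ and $u_h\le1/\beta\le1/4$. Lemma~\ref{lem:averages} and~\eqref{eq:invariant} give
\[
 \frac{\wh W_h(Y_i)}{\wh m_h}\ge\exp\Bigl(-\frac{5u_h}2\Bigr)\frac{W_h(z^*)}{m_h}
 \ge\frac{4^{-T}}{2m_*}=\frac1\theta.
\]
By~\eqref{eq:payoff}, player $i$ receives payoff one.
\end{proof}

\section{Consequences and the remaining gap}\label{sec:consequences}

\subsection{The number of players}

\begin{proof}[Proof of Corollary~\ref{cor:players}]
Apply Theorem~\ref{thm:main} with $\gamma'=\frac12-\frac1{2+\gamma}$ in place of $\gamma$, and take
\[
 C=\max\bigl\{C_0(k,\delta,\gamma'),\ \lceil\lambda^{-2-\gamma}\rceil\bigr\}.
\]
Then $C^{-1/2+\gamma'}\le\lambda$. An $(\eps,\eta)$-weak ANE has average regret at most $1-\lambda$, so part~(ii) of the theorem applies to it.
\end{proof}

\subsection{The PPAD-ETH consequence}

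We use Rubinstein's theorem in the form stated in~\cite[Section~4.3]{DLWZ26}.

\begin{theorem}[Rubinstein~\cite{Rub16}]\label{thm:rubinstein}
Assume deterministic PPAD-ETH. There are a constant $\gamma_0\in(0,1)$ and a family of $m\times m$ bimatrix games of encoding length polynomial in $m$ with the following property. For no fixed $\xi\in(0,1)$ can a deterministic algorithm find a $\gamma_0$-ANE of these games in time $m^{O((\log m)^{1-\xi})}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
Apply Theorem~\ref{thm:main} with $k=2$, $\delta=\gamma_0$ and $C=p\ge C_0(2,\gamma_0,\gamma)$. It transforms the games of Theorem~\ref{thm:rubinstein} into games of encoding length $N=m^{O(1)}$. An algorithm of either kind named in the corollary would output a profile with average regret at most $1-p^{-1/2+\gamma}$. Its running time, and hence its output length, would be $m^{O((\log m)^{1-\xi})}$. Recovery takes time polynomial in $m$ and this length, which contradicts Theorem~\ref{thm:rubinstein}.
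\end{proof}

\subsection{The gap between linear and quadratic}\label{subsec:gap}

With at most $1/(2\lambda)$ players, an $(\eps,\eta)$-weak ANE can be found in polynomial time~\cite[Section~4.4]{DLWZ26}. Under PPAD-ETH, the least number of players for which the problem is hard therefore lies between $\Omega(\lambda^{-1})$ and $\lambda^{-2-o(1)}$. We have neither proved nor refuted the linear bound.

The exponent two comes from the inequalities $\Gamma_\ell\le q_\ell^{-1-\zeta}$. To see informally why the analysis stops there, suppose the forecasts are spread evenly along a line segment through $S$. There is then no gap in which to cut. Keeping the forecasts within distance $\rho$ of $S$ retains a fraction proportional to $\rho$, and a shift of $S$ by $u$ changes the retained set by a relative amount of order $u/\rho$. A sampling error of $C^{-1/2}$ thus becomes a constant when the mass reaches $C^{-1/2}$. This observation concerns our round only, and it is not a lower bound for other reductions.

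\appendix
\section{Choice of the parameters}\label{app:parameters}

\begin{proof}[Proof of Lemma~\ref{lem:parameters}]
We have $t\le1+\log(1/q)/\log(1+\delta/(2k))$. Hence there is $a_0=a_0(k,\delta)$ such that $\Lambda\le q^{-a_0}$ for all $q\le1/2$. Fix integers
\[
 b>\max\{1,\ a_0/\zeta\},\qquad c>(a_0+2b)/\zeta,
\]
and let $q\to0$ through reciprocals of integers. By~\eqref{eq:parameters}, $g=O(\log(1/q))$ and $J=O(q^{-b}\log(1/q))$. Substituting into~\eqref{eq:types} gives
\begin{align*}
 \Gamma_1q_1^{1+\zeta}&=O\bigl(q^{\,c\zeta-a_0-b(1+\zeta)}\log^2(1/q)\bigr),\\
 \Gamma_2q_2^{1+\zeta}&=O\bigl(q\log(1/q)\bigr),\\
 \Gamma_3q_3^{1+\zeta}&=O\bigl(q^{\,b\zeta-a_0}\log(1/q)\bigr).
\end{align*}
Since $\zeta<1$, all three exponents of $q$ are positive, so all three quantities tend to zero. Moreover, $c-b\ge2$ gives $q_1=O(q^{c-b}\log(1/q))=o(q)$, and $q_3=2q^b\le2q$. Finally, $(2q)^{-\zeta}\to\infty$. Every sufficiently small $q$ therefore satisfies the requirements.
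\end{proof}

\section{Size and bit complexity}\label{app:arithmetic}

Fix $k,\delta,\gamma,C$. The parameters in~\eqref{eq:parameters}, together with $T$ and $\theta$, are then rational constants, and $g$ is an integer. An entry consists of $t+tL(k-1)$ tuples and one of constantly many values of $\omega$. The number of nodes is constant, and $|A|\le M$. Thus $|\cE|$, $|Z|$ and the number $|Z|^C$ of pure profiles are all polynomial in $M$.

Let $P$ be a rational distribution on $Z$. Computing the rounds and weights at all nodes takes a constant number of stages. Each stage produces polynomially many numbers. Each of these is a sum of polynomially many terms, and each term is obtained from input data or earlier numbers by constantly many arithmetic operations and comparisons. No division by zero occurs, since all weights are positive, $\rho>0$, and $\alpha_R\ge\beta$.

A sum of rationals has bit length at most a constant times the total bit length of its terms. Each stage therefore multiplies the maximum bit length by at most a polynomial in $M$. After constantly many stages, all bit lengths and the total running time remain polynomial in $M$ and the encoding length of $P$.

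The construction performs this computation once for each pure profile, with $P$ equal to its empirical distribution, and then evaluates~\eqref{eq:payoff}. Recovery performs it once, with $P=\frac1C\sum_j\sigma_j$. It then checks constantly many candidate profiles by computing their regrets exactly from the payoff table of $G$. This proves the running times in Theorem~\ref{thm:main}.

\end{document}
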